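\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\tHam}{\widetilde{\mathit{Ham}}\,(M,\omega)}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\cl}{\mathit{cl}\,}
\newcommand{\Id}{\mathit{Id}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Commutator length and the diagonal\\ of the Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of M.~Entov says that an element of the universal cover of the
Hamiltonian group of a closed strongly semi-positive symplectic manifold is
not a product of $g$ commutators if its spectral number for the $g$-th power
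of the quantum Euler class is positive.

We give a short proof, under the same hypotheses and over the same Novikov
ring. The identity map of a Floer complex, written as a tensor, has action
zero. One pair-of-pants product turns it into a cycle that represents the
Euler class in the Floer complex of a commutator. This replaces the use of
K-area, weak coupling and pseudo-holomorphic curves of positive genus.
\end{abstract}

\section{Overview of the results}

\subsection{Definitions and conventions}

Let $G$ be a group and write $[a,b]=aba^{-1}b^{-1}$. For $x\in[G,G]$ the
{\it commutator length} $\cl(x)$ is the least $g$ such that $x$ is a product
of $g$ commutators, and the {\it stable commutator norm} is
$\|x\|_{cl}=\lim_{k\to\infty}\cl(x^k)/k$.

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold and let $\Pi$
be the image of $\pi_2(M)$ in $H_2(M,\Z)/\mathit{Tors}$. We assume throughout
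that $M$ is {\it strongly semi-positive}: no $A\in\Pi$ has both $\omega(A)>0$
and $2-n\leq c_1(A)<0$.

A Hamiltonian $H:S^1\times M\to\R$, where $S^1=\R/\Z$, has a vector field
given by $dH^t=\omega(X^t,\cdot)$. We write $\varphi_H$ for the time-one map
of its flow, and $\tphi_H$ for the class of the flow in the universal cover
$\tHam$ of the Hamiltonian group. Every element of $\tHam$ is generated by a
{\it normalized} Hamiltonian, that is, one with $\int_M H^t\omega^n=0$ for all
$t$. The group $\tHam$ is perfect \cite{Ban}, so all its elements have finite
commutator length.

\subsection{The results}

Denote by $E$ the quantum Euler class of $M$ and by $c(\alpha,H)$ the spectral
number of a quantum cohomology class $\alpha$. Both are defined in
Section~\ref{sec-floer}. Our purpose is to give a simple proof of the main
theorem of \cite{En}.

\begin{thm}[M.~Entov, {\cite[Theorem 2.5.1]{En}}]
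\label{thm-main}
Let $(M,\omega)$ be closed, connected and strongly semi-positive, let $H$ be
normalized, and let $g\geq1$. If $E^g\neq0$ and $c(E^g,H)>0$, then
$\cl(\tphi_H)>g$ in $\tHam$.
\end{thm}

The proof is in Section~\ref{sec-proof}. By the triangle inequality for
spectral numbers, it is enough to show that $c(E,[a,b])\leq0$ for a single
commutator. We do so by writing down a cycle that represents $E$.

The explicit estimates of \cite{En} for projective spaces and Grassmannians
follow. Let $B\subset M$ be a symplectically embedded open ball, and let $F$ be
a normalized Hamiltonian with $\varphi_F(B)\cap\overline B=\emptyset$. Let
$H_B$ be a time-independent normalized Hamiltonian equal to $-1$ outside a
compact subset of $B$.

\begin{cor}[cf. {\cite[Section 1.2]{En}}]
\label{cor-grass}
Let $M$ be the Grassmannian of $r$-planes in $\C^N$, $0<r<N$, so that
$n=r(N-r)$. Let $A$ be the generator of $H_2(M,\Z)$ with $\omega(A)>0$.

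\smallskip
\noindent 1) If $g\geq1$ and
$w>\int_0^1\max_M F^t\,dt+\lfloor gn/N\rfloor\,\omega(A)$, then
$\cl(\tphi_F\,\tphi_{wH_B})>g$.

\smallskip
\noindent 2) For every $w>0$ one has
$\|\tphi_{wH_B}\|_{cl}\geq wN/(n\,\omega(A))$.

\smallskip
\noindent In particular, commutator length is unbounded on $\tHam$.
\end{cor}

The case of $\C P^n$ is $r=1$, $N=n+1$, where part 2 is due to
L.~Polterovich. The corollary is deduced in Section~\ref{sec-cor}. The result
of \cite{En} on manifolds with $c_1=0$ is independent of
Theorem~\ref{thm-main} and is not discussed here.

\begin{rem}
1) The original proof of Theorem~\ref{thm-main} takes up Sections 4--8 of
\cite{En} and builds on \cite{En-K}. Following an idea of F.~Lalonde, it
expresses the Hofer distance to the set of products of $g$ commutators through
K-area. It bounds K-area by means of weak coupling and pseudo-holomorphic
sections over a surface of genus $g$, and it finds such sections using the
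field theory of \cite{PSS}. In that last step $E$ is obtained, in homology, as
a copairing followed by a product. We keep this factorization. Our observation
is that on the chain level the copairing can be taken to be the identity
matrix. Its action is then known exactly, and the other steps are not needed.

\smallskip
\noindent 2) The argument closest to ours is that of L.~Polterovich for
symplectically aspherical manifolds \cite[Theorem 2.5.2]{En}. For the class
$m$ dual to a point, he combines the triangle inequality, conjugation
invariance and duality to get
$c(m,[a,b])\leq c(m,a)+c({\bf 1},a^{-1})=0$. We apply the same three
principles to all the generators of the Floer complex at once.

\smallskip
\noindent 3) Duality and the triangle inequality also underlie the
quasimorphisms of M.~Entov and L.~Polterovich \cite{EP}. These give another
route to lower bounds on the stable norm, as in part 2 of the corollary. That
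method needs a field summand in the even quantum cohomology (see also
\cite{Us-def}), which is not assumed in Theorem~\ref{thm-main}.
\end{rem}

\section{Floer complexes and spectral numbers}
\label{sec-floer}

This section fixes the notation and states the standard facts of Floer theory
that we use. All of them concern curves of genus zero. A general reference is
\cite[Chapter 12]{MS}.

\subsection{The Novikov ring and the Euler class}

The Novikov ring $\Lambda$ consists of the sums
$\sum_{A\in\Pi}\lambda_Ae^A$, $\lambda_A\in\Q$, which for each $s\in\R$ have
only finitely many non-zero terms with $\omega(A)\leq s$. It is commutative but
need not be a field.\footnote{Some of our references use a quotient of $\Pi$.
The curves counted are the same in each version. As in \cite{En}, we record
their classes in $\Pi$ itself.}
The quantum cohomology $QH=H^*(M,\Q)\otimes\Lambda$ is graded by setting
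$\deg e^A=2c_1(A)$, and its product $\ast$ is graded commutative. Let
$\langle\alpha,\beta\rangle$ be the $\Lambda$-bilinear extension to $QH$ of the
Poincar\'e pairing $\int_M\alpha\cup\beta$.

Choose homogeneous bases $\{e_j\}$ and $\{\bar e_j\}$ of $H^*(M,\Q)$ with
$\langle e_j,\bar e_k\rangle=\delta_{jk}$. The {\it Euler class} is
\[
E=\sum_j(-1)^{\deg e_j}\,e_j\ast\bar e_j=\sum_j\bar e_j\ast e_j .
\]
It has degree $2n$.

\subsection{Spectral numbers}

Let $(H,J)$ be a regular pair, consisting of a Hamiltonian and a compatible
almost complex structure \cite{HS}. The Hamiltonians that occur in regular
pairs are $C^\infty$-dense. A contractible 1-periodic orbit $\gamma$ with a
capping disk $f$ has {\it action}
\[
\cA_H([\gamma,f])=-\int f^*\omega-\int_0^1H(t,\gamma(t))\,dt .
\]
Choose one capping for each such orbit. The resulting capped orbits
$x_1,\ldots,x_p$ form a basis of the Floer complex $CF(H)$ over $\Lambda$,
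where $e^A$ acts by adding $A$ to the capping. We omit $J$ from the notation.
We need the Conley--Zehnder grading only modulo 2 and denote it by $|\cdot|$.
Tensor products of complexes are taken over $\Lambda$, with
$\partial(y\otimes x)=\partial y\otimes x+(-1)^{|y|}y\otimes\partial x$.

The {\it level} $\ell(z)$ of a chain $z$ is the largest action of a capped
orbit occurring in it, and $\ell(0)=-\infty$. Clearly
$\ell(z+z')\leq\max\{\ell(z),\ell(z')\}$.

We identify the homology of $CF(H)$ with $QH$ by the
Piunikhin--Salamon--Schwarz (PSS) isomorphism \cite{PSS}, which is
$\Lambda$-linear and preserves parity. The {\it spectral number} of a non-zero
class $\alpha\in QH$ is
\[
c(\alpha,H)=\inf\{\ell(z)\mid z\in CF(H)\text{ is a cycle representing }
\alpha\}.
\]
It is finite, does not depend on $J$, and satisfies
\begin{equation}
\label{eqn-cont}
c(\alpha,K)-c(\alpha,H)\leq\int_0^1\max_M(H^t-K^t)\,dt .
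\end{equation}
Hence it extends $C^0$-continuously to all Hamiltonians. For normalized $H$ it
depends only on $\tphi_H$, and we also write it as $c(\alpha,\tphi_H)$. For
these facts see \cite{Sch}, \cite{Oh}, \cite{Us-spec} and \cite{MS}.

\subsection{Four properties of the Floer complex}
\label{subsec-props}

\noindent{\bf (F1) Homotopy type} \cite{PSS}, \cite{MS}.
The PSS isomorphism is induced by a chain homotopy equivalence between $CF(H)$
and a rational Morse complex tensored with $\Lambda$. A complex over $\Q$ is
homotopy equivalent to its homology. So $CF(H)$ is homotopy equivalent, over
$\Lambda$, to a complex with zero differential.

\medskip
\noindent{\bf (F2) Duality} \cite{PSS}, \cite{MS}, \cite{Us-dual}.
Reversing time turns a regular pair into a regular pair, with Hamiltonian
$\bar H(t,\cdot)=-H(-t,\cdot)$, and $\tphi_{\bar H}=\tphi_H^{-1}$. The reversed
capped orbits $\bar x_i$ form a basis of $CF(\bar H)$, with $|\bar x_i|=|x_i|$
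and
\begin{equation}
\label{eqn-opposite}
\cA_{\bar H}(\bar x_i)=-\cA_H(x_i).
\end{equation}
The two differentials count the same cylinders in opposite directions. With
the generators suitably oriented, the $\Lambda$-bilinear pairing
$CF(H)\times CF(\bar H)\to\Lambda$ defined by
$\langle x_i,\bar x_k\rangle=\delta_{ik}$ satisfies
\begin{equation}
\label{eqn-adjoint}
\langle\partial z,y\rangle+(-1)^{|z|}\langle z,\partial y\rangle=0
\end{equation}
and induces the Poincar\'e pairing on $QH$.

\medskip
\noindent{\bf (F3) Conjugation} \cite[Section 6.1]{Oh}.
Let $\psi$ be a Hamiltonian symplectomorphism. Transporting $J$, the orbits and
their cappings by $\psi$ gives a level-preserving isomorphism of complexes
$\psi_*:CF(H)\to CF(H\circ\psi^{-1})$. Since $\psi$ is isotopic to the
identity, $\psi_*$ is $\Lambda$-linear and induces the identity on $QH$.

\medskip
\noindent{\bf (F4) Pair-of-pants product} \cite{PSS}, \cite{Sch},
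\cite[Section 6.2]{Oh}; cf.\ \cite[Theorem 1.1]{Us-def}.
Let $H_1,H_2$ be normalized Hamiltonians belonging to regular pairs, and let
$\varepsilon>0$. There is a regular pair whose Hamiltonian $K$ is uniformly
$\varepsilon$-close to a normalized Hamiltonian generating
$\tphi_{H_1}\tphi_{H_2}$, and a $\Lambda$-linear chain map
\[
\mu:CF(H_1)\otimes CF(H_2)\to CF(K),
\]
with two properties. If cycles $y,z$ represent $\alpha,\beta$, then
$\mu(y\otimes z)$ represents $\alpha\ast\beta$. For all chains $y,z$,
\begin{equation}
\label{eqn-level}
\ell(\mu(y\otimes z))\leq\ell(y)+\ell(z)+\varepsilon .
\end{equation}

\medskip
Applying (F4) to cycles and using continuity, one gets the usual {\it triangle
inequality}: if $\alpha\ast\beta\neq0$ and $a,b\in\tHam$, then
\begin{equation}
\label{eqn-triangle}
c(\alpha\ast\beta,ab)\leq c(\alpha,a)+c(\beta,b).
\end{equation}

\begin{rem}
Estimate (\ref{eqn-level}) is sometimes derived in the language of K-area, so
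we recall that it needs only Stokes' formula. Let $\Sigma$ be a pair of pants
with two entering ends and one exiting end. Using disjoint strips from the
entrances to the exit, choose maps $\theta_1,\theta_2:\Sigma\to S^1$ whose
differentials have disjoint supports, as follows. Far out on the $i$-th
entrance, $\theta_i$ is the angular coordinate $t$. Far out on the exit both
maps depend only on $t$, and first $\theta_2$, then $\theta_1$, makes one turn
starting at $0$. The form $\kappa=\sum_iH_i(\theta_i,\cdot)\,d\theta_i$ equals
$H_i\,dt$ on the entrances and $L\,dt$ on the exit, where $L$ is the
{\it concatenation} of $H_2$ and $H_1$. It is normalized and generates
$\tphi_{H_1}\tphi_{H_2}$.

Locally $\kappa$ has a single term. So a solution $u:\Sigma\to M$ of the Floer
equation $(du-X_\kappa)^{0,1}=0$ has energy density $u^*\omega+d(u^*\kappa)$.
If $u$ has inputs $x,x'$ and output $x''$, capped by $u$ and the input
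cappings, integration gives
\[
0\leq\cA_{H_1}(x)+\cA_{H_2}(x')-\cA_L(x'').
\]
The map $\mu$ counts such solutions after a small perturbation of the data,
which replaces $L$ by $K$ and accounts for $\varepsilon$.
\end{rem}

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

\subsection{The diagonal cycle}

Fix a regular pair $(H,J)$ and put $C=CF(H)$, $\bar C=CF(\bar H)$. Choose
homogeneous cycles $z_j\in C$ representing $e_j$ and $y_j\in\bar C$
representing $\bar e_j$. Consider two elements of $\bar C\otimes C$:
\[
\Delta=\sum_i\bar x_i\otimes x_i,\qquad\quad
\Delta'=\sum_jy_j\otimes z_j .
\]
We know the actions in $\Delta$ and the homology classes in $\Delta'$. The next
lemma, a form of the classical Hopf trace formula, lets us use both.

\begin{lem}
\label{lem-diagonal}
The chain $\Delta$ is a cycle homologous to $\Delta'$.
\end{lem}

\begin{proof}
Define $T:\bar C\otimes C\to\mathrm{End}_\Lambda(C)$ by
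$T(y\otimes x)(z)=\langle z,y\rangle x$. It takes the basis
$\bar x_i\otimes x_k$ to the matrix units. So $T$ is bijective and
$T(\Delta)=\Id$. Put $\sigma(z)=(-1)^{|z|}z$. Using (\ref{eqn-adjoint}) and the
fact that $\langle z,y\rangle=0$ unless $|z|=|y|$, we find
\[
T(\partial(y\otimes x))(z)
=(-1)^{|z|}\bigl(\langle z,y\rangle\,\partial x-\langle\partial z,y\rangle\,x
\bigr).
\]
In other words, for every $v\in\bar C\otimes C$,
\begin{equation}
\label{eqn-T}
T(\partial v)=\bigl(\partial\,T(v)-T(v)\,\partial\bigr)\,\sigma .
\end{equation}

Since $\Delta'$ is an even cycle, $P=T(\Delta')$ is a chain map. By (F2),
$\langle z_k,y_j\rangle=\delta_{kj}$, so $Pz_k=z_k$ for all $k$. Thus $\Id-P$
vanishes on homology. On a complex with zero differential such a map is zero.
Hence by (F1) the map $\Id-P$ is null-homotopic:
$\Id-P=\partial h+h\partial$ for some $h\in\mathrm{End}_\Lambda(C)$.

Let $v=T^{-1}(h\sigma)$. As $\sigma\partial=-\partial\sigma$ and
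$\sigma^2=\Id$, formula (\ref{eqn-T}) gives
\[
T(\partial v)=\partial h+h\partial=T(\Delta-\Delta').
\]
Therefore $\Delta=\Delta'+\partial v$.
\end{proof}

\subsection{The spectral number of a commutator}

\begin{prop}
\label{prop-one}
If $E\neq0$, then $c(E,[a,b])\leq0$ for all $a,b\in\tHam$.
\end{prop}

\begin{proof}
Let $H$ be a normalized Hamiltonian generating $a^{-1}$, and let $\psi$ be the
symplectomorphism underlying $b$. Then
\[
[a,b]=a\cdot ba^{-1}b^{-1}=\tphi_{\bar H}\cdot\tphi_{H\circ\psi^{-1}} .
\]
The concatenation generating this product depends $C^0$-continuously on $H$.
By (\ref{eqn-cont}) we may therefore assume that $H$ belongs to a regular pair.

Fix $\varepsilon>0$ and take $K$ and $\mu$ from (F4), with $H_1=\bar H$ and
$H_2=H\circ\psi^{-1}$. The chain map $\mu\circ(\Id\otimes\psi_*)$ sends
$\Delta$ to
\[
\zeta=\sum_i\mu(\bar x_i\otimes\psi_*x_i)\in CF(K).
\]
By Lemma~\ref{lem-diagonal}, $\zeta$ is a cycle homologous to
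$\sum_j\mu(y_j\otimes\psi_*z_j)$. So by (F3) and (F4) it represents
$\sum_j\bar e_j\ast e_j=E$. On the other hand, (\ref{eqn-level}), (F3) and
(\ref{eqn-opposite}) give
\[
\ell(\zeta)\leq\max_i\bigl(\cA_{\bar H}(\bar x_i)+\cA_H(x_i)\bigr)+\varepsilon
=\varepsilon .
\]
Hence $c(E,K)\leq\varepsilon$, and $c(E,[a,b])\leq2\varepsilon$ by
(\ref{eqn-cont}). Now let $\varepsilon\to0$.
\end{proof}

\subsection{End of the proof}

Suppose that $E^g\neq0$ and $\cl(\tphi_H)\leq g$. Adding trivial commutators if
necessary, write $\tphi_H=[a_1,b_1]\cdots[a_g,b_g]$. The classes
$E,E^2,\ldots,E^g$ are all non-zero, so (\ref{eqn-triangle}) and
Proposition~\ref{prop-one} give
\[
c(E^g,H)\leq\sum_{k=1}^gc(E,[a_k,b_k])\leq0 .
\]
This proves Theorem~\ref{thm-main}.\qed

\begin{rem}
Section 8 of \cite{En} also shows that $c(E^g,H)$ is a lower bound for the
Hofer distance from $\tphi_H$ to the set of products of $g$ commutators, where
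the flow of a normalized $G$ has length $\int_0^1\max_M|G^t|\,dt$. This follows
as well: the function $c(E^g,\cdot)$ is non-positive on that set, and it is
1-Lipschitz by (\ref{eqn-cont}).
\end{rem}

\section{Proof of Corollary~\ref{cor-grass}}
\label{sec-cor}

We follow \cite{En}, except that we count degrees instead of computing $E^g$.
Two more standard facts are needed \cite[Theorems I, II and Lemma 2.2]{Oh}.
First, $c(\alpha,0)$ is the maximum of $-\omega(A')$ over the monomials
$e^{A'}$ occurring in $\alpha$. Second, when $\omega(\Pi)$ is discrete,
$c(\alpha,H)$ lies in the set $\mathit{Spec}\,(H)$ of actions of capped orbits,
and this set has measure zero.

For the Grassmannian, $\Pi=\Z A$ and $c_1(A)=N$, so $M$ is strongly
semi-positive. By a theorem of L.~Abrams \cite{Ab}, the class $E$ becomes
invertible when $e^A$ is set equal to $1$. In particular $E^g\neq0$. Since
$E^g$ has degree $2gn$, it involves only monomials $e^{kA}$ with $kN\leq gn$.
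Together with (\ref{eqn-cont}) this gives
\begin{equation}
\label{eqn-lower}
c(E^g,F)\geq-\lfloor gn/N\rfloor\,\omega(A)-\int_0^1\max_MF^t\,dt .
\end{equation}

The next step is Y.~Ostrover's argument \cite{Os}. Since $\varphi_F$ displaces
$B$, the maps $\varphi_F\varphi_{wH_B}$ and $\varphi_F$ have the same fixed
points. These lie outside $B$, where $wH_B=-w$. So the concatenation of $wH_B$
and $F$ has spectrum $\mathit{Spec}\,(F)+w$. The continuous function
$w\mapsto c(E^g,\tphi_F\tphi_{wH_B})-w$ thus takes values in a set of measure
zero and is constant:
\[
c(E^g,\tphi_F\,\tphi_{wH_B})=c(E^g,F)+w .
\]
For $w$ as in part 1 this number is positive by (\ref{eqn-lower}), and
Theorem~\ref{thm-main} proves part 1.

For part 2, let $k\geq1$ and put $g_k=\cl(\tphi_F)+\cl(\tphi_{wH_B}^{\,k})$.
Then $g_k\geq1$ and $\cl(\tphi_F\tphi_{kwH_B})\leq g_k$, so part 1 forces
\[
kw\leq\int_0^1\max_MF^t\,dt+\frac{g_k\,n}{N}\,\omega(A).
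\]
Divide by $k$ and let $k\to\infty$. Since
$g_k/k\to\|\tphi_{wH_B}\|_{cl}$, part 2 follows.\footnote{The constant is the
one given by Corollary 2.6.1 and Example 2.6.3 of \cite{En}. In the statement
of Theorem 1.2.4 there, the fraction $N/(r(N-r))$ appears inverted. Numbers
refer to the arXiv version.}\qed

\end{document}
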